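\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\title[Commutative tensor factors of group algebras]{Commutative tensor factors of group algebras\\ via the Cauchy--Binet formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{group algebras, tensor factors, retracts.}
\subjclass[2020]{16S34, 20C05, 16L30}

\begin{document}

\begin{abstract}
Garc\'ia-Lucas, del R\'io and Sakurai showed that if the group algebra of a finite $p$-group $G$ over $\F_p$ is a tensor product of two subalgebras, one of them commutative, then these are isomorphic to the group algebras of complementary direct factors of $G$. We give a short self-contained proof, valid over every field of characteristic $p$. It rests on one consequence of the Cauchy--Binet formula, applied first to the abelianization of $G$ and then to its center.
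\end{abstract}

\maketitle

The purpose of this note is to give an elementary proof that the commutative tensor factors of a modular group algebra are accounted for by the abelian direct factors of the group. Let $G$ be a finite $p$-group and $k$ a field of characteristic $p$. Each decomposition $G=\cB\times\cC$ gives a factorization $kG=k\cB\otimes_k k\cC$, and the problem is whether every tensor factorization of $kG$ has this form, up to isomorphism of the factors. Carlson and Kov\'acs settled it for abelian groups.

\begin{theorem}[{\cite[Theorem~2.2]{CK95}}]\label{CK}
If $G$ is abelian and $kG=A_1\otimes_k\dots\otimes_k A_n$, then $G$ can be written as $G_1\times\dots\times G_n$ in such a way that $A_i\cong kG_i$ and $kG=A_i\otimes_k\bigotimes_{j\ne i}kG_j$ for every $i$.
\end{theorem}

Garc\'ia-Lucas, del R\'io and Sakurai \cite{GLdRS26} allowed $G$ to be arbitrary, assuming instead that one of two factors is commutative and that $k=\F_p$, and they asked whether the restriction on the field can be removed. We prove their theorem without that restriction, and with the exchange property of Theorem~\ref{CK} as an additional conclusion.

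\begin{theorem}\label{main}
Let $k$ be a field of characteristic $p$ and $G$ a finite $p$-group. If $B$ and $C$ are subalgebras of $kG$ with $kG=B\otimes_k C$ and $B$ commutative, then $G$ has subgroups $\cB$ and $\cC$ such that
$$G=\cB\times\cC,\qquad B\cong k\cB,\qquad C\cong k\cC\qquad\text{and}\qquad kG=B\otimes_k k\cC.$$
\end{theorem}

The proof in \cite{GLdRS26} starts from Theorem~\ref{CK} and splits off one cyclic factor at a time. To find that factor it uses Jennings' theorem, descriptions from \cite{MSS23} of the ideals attached to certain power subgroups, and the results of \cite{GL24} on homocyclic direct factors. More recently, Sakurai \cite[Theorem~A]{Sak26} proved that a finite-dimensional local algebra over a splitting field has a unique factorization into tensor-irreducible algebras, up to isomorphism and order. This opens a second route, which is not spelled out in \cite{Sak26}. Indeed, it is shown in \cite{GLdRS26}, for every $k$, that a nontrivial commutative tensor factor of $kG$ forces a nontrivial cyclic direct factor of $G$, and the first three conclusions of Theorem~\ref{main} can be deduced by combining the two results.

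Our proof uses none of these results, not even Theorem~\ref{CK}. It needs no induction on the group and never examines the order of an element. The point is that $B$ is a retract of both $k(G/G')$ and $k\ZZ(G)$, and that a retract of the group algebra of an abelian $p$-group can be identified by choosing a nonzero term in a determinant expansion (Proposition~\ref{retract}). The first retraction yields $\cC$ and the second yields $\cB$.

Proposition~\ref{retract} is a variant of Theorem~\ref{CK} for retracts. The technique of checking surjectivity modulo the square of the radical and then comparing dimensions is not new; it is applied to tensor factors in \cite[Sections~4--6]{Sak26}. The passage from the center of $kG$ to $k\ZZ(G)$ is classical, and is also used in \cite{GL24,GLdRS26}.

Theorem~\ref{main} bears on the following problem.

\begin{question}[{\cite[Section~5]{CK95}}]\label{question}
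If $G$ is directly indecomposable, can $kG$ be a tensor product of two proper subalgebras?
\end{question}

The two cases answered in \cite{GLdRS26} for $k=\F_p$ now follow for every $k$.

\begin{corollary}\label{cor}
The answer to Question~\ref{question} is negative if $G$ has a generating set with at most three elements, and also if $G'$ is cyclic.
\end{corollary}

\bigskip

We first fix the conventions. The group $G$ and the field $k$ are as above, $G'$ is the derived subgroup of $G$, $\ZZ(-)$ denotes the center, and tensor products are taken over $k$. Subalgebras and homomorphisms are unital. For subalgebras $B$ and $C$ of $A$, the equality $A=B\otimes C$ means that multiplication is an algebra isomorphism from $B\otimes C$ to $A$. In particular, $B$ and $C$ commute elementwise.

Every algebra $A$ below is finite dimensional and has a nilpotent ideal $I(A)$ of codimension $1$. This holds for $kG$, where the ideal is the augmentation ideal $I(G)$, and it is inherited by subalgebras. Since $I(A)$ is the set of nilpotent elements of $A$, a homomorphism $f\colon A\to A'$ maps $I(A)$ into $I(A')$. It therefore induces a linear map
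$$T(f)\colon T(A)\to T(A'),\qquad\text{where } T(A)=I(A)/I(A)^2.$$
Recall also that, for a normal subgroup $N$ of $G$, the natural map $kG\to k(G/N)$ has kernel $I(N)kG$.

The next two lemmas are standard, and we include their proofs for completeness.

\begin{lemma}\label{generation}
If $D$ is a subalgebra of $A$ with $A=D+I(A)^2$, then $D=A$. Consequently, a homomorphism $f$ is surjective whenever $T(f)$ is.
\end{lemma}

\begin{proof}
We have $I(A)=I(D)+I(A)^2$, so $I(A)^m\subseteq D+I(A)^{m+1}$ for all $m\ge1$. Hence $A=D+I(A)^m$ for all $m$, and $I(A)^m=0$ for large $m$. For the second assertion, take $D$ to be the image of $f$.
\end{proof}

The map in the second lemma is the Brauer homomorphism with respect to $G$ itself; compare \cite[Lemma~6.10]{San85}.

\begin{lemma}\label{brauer}
The map
$$\theta\colon \ZZ(kG)\to k\ZZ(G),\qquad \sum_{g\in G}a_gg\mapsto\sum_{g\in \ZZ(G)}a_gg,$$
is an algebra homomorphism. If $\rho$ is a homomorphism from $kG$ to a commutative algebra, then $\rho(\theta(a))=\rho(a)$ for all $a\in\ZZ(kG)$.
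\end{lemma}

\begin{proof}
Let $a,b\in \ZZ(kG)$ and $z\in\ZZ(G)$. The coefficient of $z$ in $ab$ is $\sum_{g\in G} a_gb_{g^{-1}z}$, and $\rho(a)=\sum_{g\in G} a_g\rho(g)$. In both sums the summand depends only on the conjugacy class of $g$. Noncentral classes have size divisible by $p$, so both sums may be restricted to $g\in\ZZ(G)$. This gives $\theta(ab)=\theta(a)\theta(b)$ and $\rho(a)=\rho(\theta(a))$.
\end{proof}

\begin{proposition}\label{retract}
Let $X$ be a finite abelian $p$-group, and let
$$A\xrightarrow{\ \sigma\ }kX\xrightarrow{\ \tau\ }A'$$
be algebra homomorphisms whose composite is an isomorphism. Then there is a decomposition $X=Y\times W$ such that
\begin{enumerate}
\item\label{quot} the composite $A\xrightarrow{\sigma}kX\to k(X/W)$ is an isomorphism, and
\item\label{sub} $\tau$ restricts to an isomorphism $kY\to A'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $X=\GEN{x_1}\times\dots\times\GEN{x_n}$ with $x_i$ of order $q_i>1$. Then $kX\cong k[t_1,\dots,t_n]/(t_1^{q_1},\dots,t_n^{q_n})$, with $x_i-1$ corresponding to $t_i$, so the classes of the $x_i-1$ form a basis of $T(kX)$. Choose bases of $T(A)$ and $T(A')$, which have the same dimension $d$. Let $M$ be the $n\times d$ matrix of $T(\sigma)$ and $N$ the $d\times n$ matrix of $T(\tau)$. As $\tau\sigma$ is an isomorphism, the Cauchy--Binet formula gives
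$$0\ne\det(NM)=\sum_{J\subseteq\{1,\dots,n\},\ |J|=d}\det(N_J)\det(M_J),$$
where $N_J$ consists of the columns of $N$ indexed by $J$, and $M_J$ of the rows of $M$ indexed by $J$. (The empty determinant is $1$.) Choose $J$ with $M_J$ and $N_J$ both invertible, and put
$$Y=\GEN{x_j : j\in J},\qquad W=\GEN{x_j : j\notin J}.$$
Then $M_J$ and $N_J$ are the matrices of the maps induced on $T$ by the homomorphisms in \eqref{quot} and \eqref{sub}, respectively. By Lemma~\ref{generation}, both homomorphisms are surjective. Hence
$$\dim A\ge |X/W|=|Y|\ge\dim A'=\dim A,$$
and both are bijective.
\end{proof}

The main theorem follows by applying the proposition twice.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\pi\colon kG=B\otimes C\to B$ be the homomorphism that is the identity on $B$ and vanishes on $I(C)$. Since $B$ is commutative, $\pi$ factors through $k(G/G')$. Thus the identity of $B$ factors as
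$$B\longrightarrow k(G/G')\longrightarrow B,$$
where the first arrow is the restriction of the natural map. By Proposition~\ref{retract}\eqref{quot}, there is a subgroup $\cC$ of $G$ containing $G'$ such that the natural map $\rho\colon kG\to k(G/\cC)$ restricts to an isomorphism $B\to k(G/\cC)$.

The subalgebra $B$ commutes with itself and with $C$, so it is central in $kG$. As $G/\cC$ is abelian, Lemma~\ref{brauer} shows that the isomorphism just found factors as
$$B\xrightarrow{\ \theta\ }k\ZZ(G)\xrightarrow{\ \rho\ }k(G/\cC).$$
By Proposition~\ref{retract}\eqref{sub}, there is a subgroup $\cB$ of $\ZZ(G)$ such that $\rho$ restricts to an isomorphism $k\cB\to k(G/\cC)$. This restriction is the linear extension of the natural map $\cB\to G/\cC$, which must then be bijective. Since $\cB$ is central, we obtain
$$G=\cB\times\cC\qquad\text{and}\qquad B\cong k(G/\cC)\cong k\cB.$$

Finally, $\rho$ maps $B$ onto $k(G/\cC)$, so
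$$kG=B+I(\cC)kG\subseteq B+I(\cC)+I(G)^2.$$
By Lemma~\ref{generation}, the multiplication map $B\otimes k\cC\to kG$, which is a homomorphism because $B$ is central, is surjective. Both algebras have dimension $|G|$, so $kG=B\otimes k\cC$. Reducing the two factorizations $B\otimes C=kG=B\otimes k\cC$ modulo $I(B)kG$ gives
\[C\cong kG/I(B)kG\cong k\cC.\qedhere\]
\end{proof}

\begin{remark}
Before its last sentence, the proof uses $C$ only to construct $\pi$ and to see that $B$ is central. It therefore shows slightly more: if $B$ is a central subalgebra of $kG$ and some homomorphism $kG\to B$ is the identity on $B$, then $kG=B\otimes k\cC$ for a direct factor $\cC$ of $G$. In other words, central retracts of $kG$ are automatically tensor factors.
\end{remark}

The deduction of the corollary follows the strategy of \cite{GLdRS26}.

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $kG=B\otimes C$ with $B$ and $C$ proper. It suffices to show that one of them is commutative, for then Theorem~\ref{main} decomposes $G$ into direct factors of orders $\dim B>1$ and $\dim C>1$.

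If $G$ is generated by three elements, then $T(kG)\cong T(B)\oplus T(C)$ has dimension at most $3$, so one summand has dimension at most $1$. By Lemma~\ref{generation}, the corresponding algebra is generated by one element, and hence is commutative.

Now let $G'=\GEN{c}$. Let $L$, $L_B$ and $L_C$ be the ideals of $kG$ generated by the elements $xy-yx$ with $x,y$ in $kG$, in $B$ and in $C$, respectively. Then $L_B+L_C=L=I(G')kG=(c-1)kG$. A cyclic module over a local ring is not the sum of two proper submodules, so by symmetry we may assume that $L=L_C$. The projection $kG\to B$ vanishes on $I(C)$, hence on $L_C=L$, and so $B$ is commutative.
\end{proof}

Both applications of Proposition~\ref{retract} depend on the commutativity of $B$: the first to factor $\pi$ through $k(G/G')$, and the second to place $B$ in the domain of $\theta$. The argument thus leaves untouched the remaining case of Question~\ref{question}, in which both factors are noncommutative.

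\begin{thebibliography}{GLdRS26}

\bibitem[CK95]{CK95}
J.~F. Carlson and L.~G. Kov\'acs, \emph{Tensor factorizations of group algebras and modules}, J. Algebra \textbf{175} (1995), 385--407.

\bibitem[GL24]{GL24}
D.~Garc\'ia-Lucas, \emph{The modular isomorphism problem and abelian direct factors}, Mediterr. J. Math. \textbf{21} (2024), Article 18.

\bibitem[GLdRS26]{GLdRS26}
D.~Garc\'ia-Lucas, \'A.~del R\'io and T.~Sakurai, \emph{On commutative tensor factors of group algebras}, Algebr. Represent. Theory \textbf{29} (2026), 153--160. Our references are to the preprint version, arXiv:2408.09036.

\bibitem[MSS23]{MSS23}
L.~Margolis, T.~Sakurai and M.~Stanojkovski, \emph{Abelian invariants and a reduction theorem for the modular isomorphism problem}, J. Algebra \textbf{636} (2023), 533--559.

\bibitem[Sak26]{Sak26}
T.~Sakurai, \emph{Tensor factorization of local algebras}, preprint (2026), arXiv:2609.38323.

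\bibitem[San85]{San85}
R.~Sandling, \emph{The isomorphism problem for group rings: a survey}, Orders and their applications (Oberwolfach, 1984), Lecture Notes in Math., vol.~1142, Springer, Berlin, 1985, pp.~256--288.

\end{thebibliography}

\end{document}
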